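\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dF}{\bar\partial_{\mathcal F}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title[Nonsolvability of the leafwise $\dbar$-equation]
{A short proof of the global nonsolvability of the leafwise $\dbar$-equation on a foliation with Stein leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji and Yao proved that, on the Forstneri\v c--Sigur\dh ard\'ottir foliation by copies of $\C^2$, some smooth leafwise closed $(0,1)$-form has no primitive in any $L^r_{\loc}$. We give a proof of a few lines that uses only the definition of the foliation. Our form is $\dF\bar w/(|w|^2+e^{-1/t^2})^2$, where $w$ is a leafwise holomorphic coordinate and $t$ is the transverse parameter.
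\end{abstract}
\maketitle

\section{The theorem}

Let $B_R\subset\C^2$ be the open ball of radius $R$ about $0$, and let $K=\overline{B_1}$. Forstneri\v c and Sigur\dh ard\'ottir \cite[proof of Theorem 4.1]{FS} define complex structures
\[
J_t=\Psi_t^*J_{\mathrm{st}},\qquad -1<t<1,
\]
on $\C^2$ from the following data.

\begin{itemize}
\item[(a)] An injective holomorphic map $\Phi:\C^2\to\C^*\times\C$, due to Wold \cite{Wo}, such that the polynomial hull of $\Phi(K)$ contains the origin. This means that
\begin{equation}\label{hull}
|H(0)|\le\max_K|H\circ\Phi|
\end{equation}
for every polynomial $H$, and hence for every entire function $H$.
\item[(b)] Maps $\Psi_t:\C^2\to\C^2$, smooth in $(z,t)$, with $\Psi_0=\Phi$. For $t\neq0$, the map $\Psi_t$ is a diffeomorphism onto $\C^2$ and equals $\Phi$ on $B_{1/|t|}$.
\end{itemize}

Let $\cF$ be the foliation of $M=\C^2\times(-1,1)$ with leaves $X_t=(\C^2\times\{t\},J_t)$, and let $\dF$ be the Cauchy--Riemann operator along the leaves. Write $u_t=u(\cdot,t)$. As in \cite{JY}, a function $u$ \emph{solves} $\dF u=f$ if $\dbar_{J_t}u_t=f_t$ in the sense of distributions for almost every $t$.

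\begin{theorem}[Ji--Yao {\cite[Theorem 1]{JY}}]\label{main}
The complex foliation $(M,\cF)$ has the following properties.
\begin{enumerate}
\item[(i)] Every leaf is closed in $M$ and biholomorphic to $\C^2$, hence Stein.
\item[(ii)] There is a complete bundle-like Riemannian metric.
\item[(iii)] There is a smooth $\dF$-closed leafwise $(0,1)$-form $f$ such that $\dF u=f$ has no solution $u\in L^r_{\loc}(M)$ for any $0<r\le\infty$.
\end{enumerate}
\end{theorem}

As explained in \cite{JY}, this answers Questions 2.10.4--2.10.6 of El Kacimi Alaoui \cite{EK} in the negative. For tame families of Stein structures, by contrast, the equation is solvable \cite[Theorem 8.1]{FS}.

\subsection*{The known proof}
The only earlier proof of (iii) that we know is the one in \cite{JY}. It has five steps.
\begin{enumerate}
\item It quotes from \cite[Lemma 4.2]{FS} that the part of the hull of $\Phi(K)$ lying in $\Phi(\C^2)$ is not relatively compact there. This goes beyond \eqref{hull}: one must exclude a piece of the hull detached from $\Phi(K)$, for instance by the Oka--Weil theorem.
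\item Using a formula for the $J_t$-hulls, it finds a point $\mathfrak p$ and an index $j$ such that $|z_j(\mathfrak p)|>1$ and $\mathfrak p$ lies in the $J_t$-hull of $K$ for all small $t\ne0$.
\item It shows that $e^{1/t^2}\dbar_{J_t}z_j$ extends smoothly across $t=0$.
\item For a primitive $u$ of this form, it bounds $u_t$ from below by comparing the values of $z_j-e^{-1/t^2}u_t$ at $\mathfrak p$ and on $K$.
\item It applies the submean inequality and integrates in $t$.
\end{enumerate}

\subsection*{What is new}
We keep the weight $e^{1/t^2}$ and step (5) from \cite{JY}, and replace steps (1)--(4) by one algebraic identity. The point is that $\Phi$ omits the line $\{0\}\times\C$. This is part of the construction in \cite{FS}, but it is not used in \cite{JY}. It gives a different form $f$, which is visibly smooth, and it lets us apply \eqref{hull} directly to a function whose value at the origin is known exactly.

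We use no lemma of \cite{JY} or \cite{FS} and no theory of hulls. Besides (a) and (b), which define the object in the theorem, we need only the ellipticity of $\dbar$ on functions and the submean inequality.

Section~\ref{proof} is the whole proof. Section~\ref{extra} contains two further results that the proof does not need. First, our form has no primitive even among distributions on $M$. Second, in leaf dimension three there is an explicit example that does not rely on Wold's map.

\section{Proof of Theorem \ref{main}}\label{proof}

(i) The map $(z,t)\mapsto(\Psi_t(z),t)$ is an injective local diffeomorphism and is holomorphic on the leaves, so it is a global chart of a complex foliation. The leaves are level sets of $t$, hence closed. For $t\ne0$ the map $\Psi_t:X_t\to\C^2$ is biholomorphic, and $J_0=J_{\mathrm{st}}$.

\medskip
(ii) The map $(z,t)\mapsto(z,\operatorname{artanh}t)$ identifies $M$ with $\R^5$ and the leaves with parallel hyperplanes. The Euclidean metric of $\R^5$ is complete and bundle-like.\footnote{To make the metric also Hermitian on the leaves, add the term $|J_t\,\cdot\,|^2$ along them, as in \cite{JY}. This only increases lengths and does not change the transverse metric.}

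\medskip
(iii) Let $w(z,t)$ be the first component of $\Psi_t(z)$. It is smooth, leafwise holomorphic, and has no zero on $X_0$. Hence
\[
\rho=|w|^2+e^{-1/t^2}
\]
is smooth and positive on $M$; as usual, $e^{-1/t^2}$ is $0$ at $t=0$. Define the smooth form
\begin{equation}\label{form}
f=\frac{\dF\bar w}{\rho^2}.
\end{equation}
Since $\dF\rho=w\,\dF\bar w$, we have
\[
\dF f=0\qquad\text{and}\qquad \dF(1/\rho)=-wf.
\]

Suppose that $u\in L^r_{\loc}(M)$ solves $\dF u=f$. As $L^\infty_{\loc}\subset L^1_{\loc}$, we may assume $r<\infty$. Put
\[
G=wu+1/\rho\in L^r_{\loc}(M).
\]
For almost every $t\in(0,\frac12)$, ellipticity shows that $u_t$ is smooth after a change on a null set, and $\dbar_{J_t}G_t=w_tf_t-w_tf_t=0$. So $H_t=G_t\circ\Psi_t^{-1}$ is entire. Since $w_t$ vanishes at $\Psi_t^{-1}(0)$, we have $H_t(0)=e^{1/t^2}$. On $B_2$ we have $G_t=H_t\circ\Phi$, which is holomorphic in the usual sense. Now \eqref{hull}, followed by the submean inequality for $|G_t|^r$ on unit balls centred in $K$, gives
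\[
e^{r/t^2}=|H_t(0)|^r\le\max_K|G_t|^r\le\frac1{\operatorname{Vol}(B_1)}\int_{B_2}|G_t|^r\,dV.
\]
The right side is integrable over $0<t<\frac12$, because $\overline{B_2}\times[0,\frac12]$ is compact in $M$. The left side is not. This is a contradiction. \qed

\medskip
\noindent\emph{Origin of the formula.} The leafwise holomorphic functions $w$ and $e^{-1/t^2}$ have no common zero, and $(\bar w/\rho)\,w+(1/\rho)\,e^{-1/t^2}=1$. The form $f$ is the obstruction to making the two coefficients in this B\'ezout identity leafwise holomorphic. This is the classical Koszul complex device; see H\"ormander \cite{Ho}.

\section{Two complements}\label{extra}

\subsection{No distribution solution}

\begin{proposition}
For the form \eqref{form}, no $u\in\mathcal D'(M)$ satisfies $\dF u=f$.
\end{proposition}

\begin{proof}
Use the chart $(\xi,t)=(\Psi_t(z),t)$, in which $w=\xi_1$. Its image contains $\C^2\times(0,1)$ and $\Phi(\C^2)\times(-1,1)$. Suppose that $u$ is a solution, and put $G=wu+1/\rho$. For $\chi\in C_c^\infty(0,\frac12)$, let a subscript $\chi$ denote pairing with $\chi$ in the variable $t$.

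Then $\dbar u_\chi=f_\chi$ on $\C^2$, so $u_\chi$ is smooth. The function $G_\chi=\xi_1u_\chi+(1/\rho)_\chi$ is entire, and $G_\chi(0)=\int e^{1/t^2}\chi\,dt$.

Choose a radial test function $\theta$ on $\C^2$ of integral $1$ such that $L=\Phi(K)+\operatorname{supp}\theta$ lies in $\Phi(\C^2)$. The mean value property gives
\[
G_\chi(a)=\langle G,\theta(\xi-a)\chi(t)\rangle,\qquad a\in\Phi(K).
\]
These test functions are supported in the fixed compact set $L\times[0,\frac12]$, on which $G$ has some finite order $m$. By \eqref{hull},
\[
\Bigl|\int e^{1/t^2}\chi\,dt\Bigr|\le C\|\chi\|_{C^m},
\]
with $C$ independent of $\chi$. Take $\chi(t)=\chi_0(t/\delta)$, where $0\le\chi_0\in C_c^\infty(0,1)$ has integral $1$. We get $\delta e^{1/\delta^2}\le C'\delta^{-m}$, which is false for small $\delta>0$.
\end{proof}

\subsection{An explicit example with leaves $\C^3$}
The construction of Wold's map uses Anders\'en--Lempert theory. The negative answers to the questions of \cite{EK} can be obtained without it. Let
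\[
N=\bigl\{(x,s,v,\zeta,t)\in\C^4\times(-1,1):\ xs+t\zeta=v(v-1),\ \ (x,t,v)\ne(0,0,1)\bigr\}.
\]
The differential of the equation in $(x,s,v,\zeta)$ does not vanish on $N$, so the level sets $N_t$ of $t$ form a complex foliation, which we again call $\cF$. For complex $t$, this quadric with a plane removed goes back to Winkelmann \cite{Wi}. The function $y$ and the circle used below come from Wermer's example \cite{We}, and the form is built as in \cite{JY}.

\begin{proposition}
Every leaf $N_t$ is closed and biholomorphic to $\C^3$. There is a diffeomorphism $\C^3\times(-1,1)\to N$ preserving $t$. Statements {\rm(ii)} and {\rm(iii)} of Theorem~\ref{main} hold for $N$.
\end{proposition}

\begin{proof}
\emph{The leaves.} They are level sets, hence closed. For $t\ne0$, the functions $(x,s,v)$ map $N_t$ biholomorphically onto $\C^3$. For $t=0$, use $(x,y,\zeta)$ with $y=v/x=s/(v-1)$. The inverse is given by $v=xy$ and $s=y(xy-1)$.

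\emph{The product structure.} Put $p=(x,t)$ and $q=(s,\zeta)$, so that the equation reads $p\cdot q=v(v-1)$, with the bilinear dot product. For $p\ne0$, split each $\eta\in\C^2$ as $\eta'+\eta''$, where $\eta'=(p\cdot\eta)\bar p/|p|^2$ and $p\cdot\eta''=0$. Choose a smooth $\beta:\C\to[0,1]$, supported in the open unit disc and equal to $1$ near $0$. Then $b(v)=v\beta(v)-1$ has no zero. Over $p\ne0$, the formulas
\[
v=p\cdot\eta,\quad q=(v-1)\eta'+b(v)\eta''
\qquad\text{and}\qquad
\eta=\frac{v\bar p}{|p|^2}+\frac{q''}{b(v)}
\]
define mutually inverse smooth maps $(p,\eta)\leftrightarrow(p,q,v)\in N$. On either side, $v=0$ wherever $p=0$. Near such points the formulas reduce to $v=p\cdot\eta$, $q=(v-1)\eta$ and $\eta=q/(v-1)$, so they extend smoothly. This gives the diffeomorphism, and (ii) follows as before.

\emph{Nonsolvability.} Where $|t\zeta|<\frac14$, put $a=\frac12(1-\sqrt{1+4t\zeta})$, with the principal root. The equation of $N$ becomes $xs=(v-a)(v-1+a)$. Thus
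\[
y=\frac{v-a}{x}=\frac{s}{v-1+a}
\]
is smooth and leafwise holomorphic on the open set $U\supset N_0$ where $|t\zeta|<\frac14$ and the two denominators do not both vanish. Choose $\kappa\in C^\infty(N)$, supported in $U$ and equal to $1$ on a neighbourhood $V$ of $N_0$. The form $g=e^{1/t^2}\dF(\kappa y)$, extended by zero to $N_0$, vanishes on $V$. It is therefore smooth and $\dF$-closed.

Consider the circles $\gamma_t=\{|x|=1,\ s=\zeta=0,\ v=1\}\subset N_t$, on which $y=1/x$. Where $x\neq0$, use the coordinates $(x,v,\zeta,t)$. By compactness, $V$ contains $\overline W\times[0,\delta]$ for some $\delta>0$ and some neighbourhood $W\Subset\C^*\times\C^2$ of $\gamma_0$.

Suppose that $u\in L^r_{\loc}(N)$ solves $\dF u=g$, where again we may take $r<\infty$. For almost every $t\in(0,\delta)$, the function $u_t-e^{1/t^2}\kappa y$ is holomorphic on $N_t$ after a change on a null set. For $t\neq0$, the circle $\gamma_t$ bounds the disc $\{|x|\le1,\ s=\zeta=0,\ v=1\}\subset N_t$. Cauchy's theorem gives $\int_{\gamma_t}u_t\,dx=2\pi i\,e^{1/t^2}$. Since $u_t$ is holomorphic on $W$,
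\[
e^{r/t^2}\le\max_{\gamma_t}|u_t|^r\le C\int_W|u_t|^r,
\]
with $C$ independent of $t$. Integration over $(0,\delta)$ gives a contradiction.
\end{proof}

\end{document}
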